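# Averaging and homogenization without positive recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an averaging principle for fully coupled slow–fast diffusions in any dimension. When the coupling is localized, the fast motion need only be recurrent. We also prove the Green–Kubo diffusion approximation throughout the critical class of drifts of size $O(1/|x|)$, by means of a new regularity theorem for the Poisson equation with an infinite invariant measure. In real time, the slow variable converges to a diffusion run by an inverse stable subordinator or an inverse extremal process. Finally, we prove a limit theorem for conserved quantities of the kind conjectured by Pajor-Gyulai and Salins.

## 1. Introduction

On the time scale of the fast motion, consider $(X,Y)\in\mathbb R^n\times\mathbb R^d$ solving
$$
\begin{aligned}
dX&=f(X,Y)\,dt+g(X,Y)\,dW,\\
dY&=\varepsilon h(X,Y)\,dt+\varepsilon^2[v(Y)+b(X,Y)]\,dt+\varepsilon\sigma(X,Y)\,dW .
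\end{aligned}\tag{1}
$$
Put $a=gg^T$. The frozen fast motion has generator $L_y=\frac12a:D_x^2+f\cdot\nabla_x$.

**Previous results.** When $L_y$ has an invariant probability measure, averaging goes back to Khasminskii [Kh2]. The diffusion approximation ($h\ne0$) for fully coupled systems in the whole space is due to Pardoux and Veretennikov [PV] and was sharpened by Röckner and Xie [RX]. These papers assume $x\cdot f\to-\infty$. Recent refinements such as [XZ] also require an invariant probability.

For infinite invariant measures, the results with feedback from $Y$ to $X$ that I know concern $n=1$ and $h=0$. Khasminskii and Krylov [KK] found the limit at times of order $\varepsilon^{-2}$. Pajor-Gyulai and Salins [PS] treated $f=0$ with $b$ and $|\sigma|^2$ integrable in $x$. For $v=0$ they proved that $Y(t/\varepsilon^4)$ converges to an averaged diffusion run by a local time. In their Section 7 they ask for general null-recurrent or merely neighbourhood-recurrent fast motions, such as Bessel processes and diffusions perturbed in a narrow tube. They also conjecture a limit theorem for the conserved quantities of $v$, and expect a general time-fractional equation.

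Without feedback, additive functionals are well understood [DK, KaK, HL]. Phalempin [Ph] described the small fluctuations of equations driven by $\mathbb Z$-extensions of chaotic systems, again without feedback. Linear response for an infinite measure is known for intermittent interval maps [BS].

**What is new.**

- Theorem A gives differentiability in $y$ of the Poisson solution and of the invariant measure, with no assumption on the rate of recurrence.
- Theorem B gives averaging and the diffusion approximation, in any dimension and with full coupling.
- Theorem C gives the real-time limits. It covers Bessel processes and the narrow tube, and yields the fractional equation.
- Theorem D proves the limit theorem for conserved quantities, under ergodicity on level sets, and identifies the averaging measure.

I do not treat large deviations, gluing conditions at saddle points, or a centred term $h$ without compact support.

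## 2. Results

### Conventions

All coefficients are locally Lipschitz, $v$ is $C^1$, $a$ is positive definite, and **every $L_y$ is recurrent**. Bounds and limits in hypotheses are locally uniform in $y$. Auxiliary functions may depend on the compact set of $y$ considered. The unit of length in $x$ is free, so the unit ball $B_1$ stands for any large ball. The initial point is fixed and has $|X_0|\le1$.

Write $\mathbb P^\varepsilon_{x,y}$ for the law of (1), so that $\mathbb P^0_{x,y}$ is the frozen law. Let $\tau_R$ be the first time that $|X|=R$. Let $T$ be the first hitting time of $\bar B_1$ after leaving $B_2$. Iterating $T$ gives times $0=T_0<T_1<\cdots$, which divide the path into *cycles*. We use two elementary facts.

**(F1)** While $Y$ stays in a compact set, the time spent in $B_R$ before $T$ has an exponential tail, uniformly in $\varepsilon$ and the starting point. Indeed, by local ellipticity, from any point of $B_R$ the cycle ends within a fixed time with probability bounded below.

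**(F2)** The frozen chain $X_{T_k}$ on $\bar B_1$ has a kernel $P_y$ with $P_y(x,\cdot)\ge cP_y(0,\cdot)$, by Harnack's inequality in $B_2$. Hence $P_y^k$ converges uniformly and exponentially to an invariant probability $\nu_y$.

We normalize the $\sigma$-finite invariant measure of $L_y$ by Khasminskii's formula [Kh1]:
$$\mu_y(\psi)=\int\nu_y(dx)\,\mathbb E^0_{x,y}\int_0^T\psi(X_t)\,dt .$$

### The Poisson equation

**Theorem A.** Let $a,f,h$ be smooth, with $h=0$ for $|x|\ge1$ and $\mu_y(h(\cdot,y))=0$. Assume one of the following.

- **(P1)** $n=1$.
- **(P2)** $L_y$ does not depend on $y$ outside a ball.
- **(P3)** $C^{-1}I\le a\le CI$ and $|\partial_ya|+(1+|x|)(|f|+|\partial_yf|)\le C$. If $n\ge3$, also $(1+|x|)|\nabla_xa|\le C$.

Then $L_yu=-h$ has a unique bounded solution with $u(0,y)=0$. For every $R$, the map $y\mapsto u(\cdot,y)\in C^2(\bar B_R)$ is $C^1$. Moreover, $\mu_y(\psi)/\mu_y(\chi)$ is $C^1$ in $y$ for all $\psi,\chi\in C_c^\infty(B_1)$ with $0\le\chi\not\equiv0$.

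### Averaging

Take $u=0$ if $h=0$. For a function $\psi(y)$, put $U=u\cdot\nabla\psi$ and
$$
\mathcal G\psi=b\cdot\nabla\psi+\tfrac12\sigma\sigma^T:D^2\psi+h\cdot\nabla_yU+\sum_{i,l}(\sigma g^T)_{il}\,\partial_{y_i}\partial_{x_l}U,
\qquad \mathcal A\psi(y)=\mu_y(\mathcal G\psi).
$$
Itô's formula over a stationary cycle gives $\mu_y(L_y(u_iu_l))=0$. Therefore the diffusion matrix of $\mathcal A$ is
$$\bar a(y)=\int(\sigma+D_xu\,g)(\sigma+D_xu\,g)^T\,d\mu_y .$$

The coupling will be either localized or integrable:

- **(L)** $h,b,\sigma$ vanish for $|x|\ge1$.
- **(T)** $h=0$, and there are functions $V(x),w(x)\ge0$, with $V\in C^2$ and $V\to\infty$, such that $L_yV\le-w$ for $|x|\ge1$ and $|b|+|\sigma|^2=o(w)$ at infinity.

As usual, **we assume that the martingale problem for the averaged generator is well posed**, and write $Z$ for its non-explosive solution. The coefficients of $\mathcal A$ are continuous, so if $\bar a>0$ this only excludes explosion.

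**Theorem B.** Let $v=0$ and assume (L) or (T). If $h\neq0$, assume also the hypotheses of Theorem A. Then
$$Y(T_{\lfloor s/\varepsilon^2\rfloor})\Rightarrow Z_s$$
in Skorokhod space, where $Z$ has generator $\mathcal A$ and $Z_0=Y_0$. For each $S$, the largest oscillation of $Y$ within one of the first $S/\varepsilon^2$ cycles tends to zero in probability.

Thus, up to parametrization, the whole path of $Y$ converges to that of $Z$. Under (L) with $h=0$, recurrence is the only assumption at infinity.

### Real time

We consider two classes of fast motions. The first is defined by a Darling–Kac condition on the frozen process.

**(DK)** There is a function $\pi\downarrow0$, regularly varying of index $-\alpha$ with $0\le\alpha<1$, such that $\mathbb P^0_{x,y}(T>t)/\pi(t)\to\omega(x,y)$ uniformly on $|x|=2$. Here $\omega$ is continuous and $\omega(\cdot,y)\not\equiv0$.

In this case put $\kappa(y)=\Gamma(1-\alpha)\int\nu_y(dx)\,\mathbb E^0_{x,y}\omega(X_{\tau_2},y)$.

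For the second class, let $r=|x|$, $\hat a=x\cdot ax/r^2$ and $D=(\operatorname{tr}a+2x\cdot f)/\hat a$. Let $j$ label the ends of $\mathbb R^n$. There are two ends, $j=\pm$, if $n=1$, and one otherwise. The fast motion is of **Bessel type** with index $\alpha\in[0,1)$ if the following hold for $r\ge1$.

- **(B1)** $C^{-1}\le\hat a\le C$ and $|D-(2-2\alpha)|\le e(r)\le1-\alpha$, where $e$ is continuous, $e\to0$ and $\int^\infty e(r)\,dr/r<\infty$.
- **(B2)** If $\alpha>0$, then $1/\hat a=p_j(r,y)+o(1)$ at infinity in end $j$. Here $p_j$ is bounded, continuous, Lipschitz in $y$ uniformly in $r$, and has a Cesàro mean $1/a_j(y)$ in $r$.

For this class we assume the integrability condition

**(I)** $|b|+|\sigma|^2\le w_0(r)$, with $w_0$ continuous and $\int^\infty w_0(r)r^{1-2\alpha}dr<\infty$.

Section 5 shows that (B1), (I) and $h=0$ imply (T). It also shows that, with $\Lambda(R)=\int_1^Rr^{2\alpha-1}dr$, the limits
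$$c_j(y)=\lim_{R\to\infty}\Lambda(R)\int\nu_y(dx)\,\mathbb P^0_{x,y}(\tau_R<T,\ X_{\tau_R}\text{ in end }j)$$
exist and are positive and continuous. If $\alpha>0$, put
$$\pi(t)=t^{-\alpha},\qquad k_\alpha=\frac{2^{1-\alpha}}{\Gamma(\alpha)},\qquad \kappa=\Gamma(1-\alpha)k_\alpha\sum_jc_ja_j^{-\alpha}.$$
If $\alpha=0$, put $\pi(t)=1/\log t$ and $\kappa=2\sum_jc_j$.

Whenever $\kappa$ is used, we assume $\int_0^\infty\kappa(Z_s)ds=\infty$, which is automatic if $\inf\kappa>0$. Define $\hat Z$ by $Z_s=\hat Z(\int_0^s\kappa(Z_r)dr)$. Its generator is $\kappa^{-1}\mathcal A$.

Let $E$ be the following process, independent of $\hat Z$. For $\alpha>0$ it is the inverse of the subordinator with Laplace exponent $\lambda^\alpha$. For $\alpha=0$, take a Poisson process on $(0,\infty)^2$ with intensity $ds\,m^{-2}dm$, and let $E_t$ be the first $s$ at which it has a point $(s,m)$ with $m>t$.

**Theorem C.** Assume the hypotheses of Theorem B. In (i) and (ii), assume either (L) and (DK), or Bessel type and (I).

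(i) If $\alpha>0$ and $\pi(t_\varepsilon)\sim\varepsilon^2$, then $Y(t_\varepsilon t)\Rightarrow\hat Z(E_t)$ in $C([0,\infty))$.

(ii) If $\alpha=0$ and $\pi(t_\varepsilon(t))\sim\varepsilon^2/t$ for $t>0$, then $Y(t_\varepsilon(t))\Rightarrow\hat Z(E_t)$ in finite-dimensional distributions.

(iii) Assume instead (L), and that $\log\mathbb P^0_{x,y}(T>t)/\log t\to-\alpha(y)$ uniformly on $|x|=2$, with $\alpha(\cdot)$ continuous. Let $0<\beta<1$. Suppose that almost surely $s_\beta=\inf\{s:\alpha(Z_s)<\beta\}$ is finite and equals $\inf\{s:\alpha(Z_s)\le\beta\}$. Then $Y(\varepsilon^{-2/\beta})\Rightarrow Z(s_\beta)$.

The limit in (i) is governed by the Caputo equation $\partial_t^\alpha p=\kappa^{-1}\mathcal Ap$ [BM]. Part (iii) is an effect of feedback: at time $\varepsilon^{-2/\beta}$, the slow variable is trapped where it first met $\{\alpha\le\beta\}$.

*The setting of [PS].* Here $n=1$, $f=0$, $\alpha=\frac12$, $\mu_y=dx/a$ and $c_\pm=\frac12$. Thus $\kappa=(2a_+)^{-1/2}+(2a_-)^{-1/2}$, and (i) recovers their long-time limit for $Y$.

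*The narrow tube.* Let $n=2$, and let $L_y$ be $\frac12\Delta$ outside $B_1$ and arbitrary inside. Then $Y(e^{t/\varepsilon^2})\Rightarrow\hat Z(E_t)$, where $E_t$ is exponential with mean $t$.

### Conserved quantities

Now allow $v\ne0$. Let $H:\mathbb R^d\to\mathbb R^m$ be proper and $C^2$, with $DH\,v=0$. Let $\Phi$ and $\Phi^j$ be the flows of $v$ and $v/a_j$. Define
$$
\mathcal D_j\psi(y)=\int_0^\infty[\psi(\Phi^j_sy)-\psi(y)]\frac{\alpha\,ds}{s^{1+\alpha}},\qquad \mathcal D=\sum_jc_j\mathcal D_j .
$$
Call a value $z$ of $H$ *good* if $H^{-1}(z)$ carries exactly one $\Phi$-invariant probability $\mathfrak m_z$, and exactly one probability $\rho_z$ with $\rho_z(\mathcal D\psi)=0$ for all $\psi\in C^2$. Call the other values *bad*.

**Theorem D.** Let the fast motion be of Bessel type with $\alpha>0$. Assume that the means in (B2) are uniform, meaning that $R^{-1}\int_r^{r+R}p_j\to1/a_j$ uniformly in $r$. Assume (I) and $h=0$. Suppose that the bad values form a Lebesgue-null set, and that $DH\,\bar a\,DH^T>0$ on their level sets. Then
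$$H(Y(\varepsilon^{-2/\alpha}t))\Rightarrow\hat Z(E_t)\quad\text{in }C([0,\infty)),$$
where now $Z$ starts at $H(Y_0)$, and its generator and the function $\kappa$ are
$$
\bar{\mathcal A}F(z)=\rho_z(\mathcal A(F\circ H)),\qquad
\kappa(z)=\Gamma(1-\alpha)k_\alpha\sum_j\rho_z(c_j)\,\mathfrak m_z(a_j)^{-\alpha}.
$$

On bad values, the coefficients may be given any locally bounded measurable extension for which the martingale problem is well posed. Allowing a null set of bad values accommodates the resonant tori of integrable systems.

**Proposition E.** Suppose $\Phi$ is uniquely ergodic on $H^{-1}(z)$. Then $z$ is good in each of the following cases.

(i) $n\ge2$, or $a_+/a_-$ is constant on $H^{-1}(z)$. Then, for any end $i$, $\rho_z$ is proportional to $a_i^{1-\alpha}(\sum_jc_ja_j^{-\alpha})^{-1}\mathfrak m_z$.

(ii) $H^{-1}(z)$ is a periodic orbit and the $c_j$ are Lipschitz, as they are in the setting of [PS].

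## 3. Proof of Theorem A

Formally, $\partial_yu$ solves a Poisson equation with source $\partial_yh+(\partial_yL_y)u$. The difficulty is to show that this source is integrable against an infinite measure whose growth is not prescribed.

Fix $\chi$ as in the theorem. For a recurrent operator $L$ with smooth coefficients, put
$$\|\psi\|_*=\sup_{x\in\mathbb R^n}\mathbb E_x\int_0^T|\psi(X_t)|\,dt .$$

**Lemma 3.1.** For compactly supported $\psi\in C^{1/2}$, there is a unique pair $(u,c)$ with $u$ bounded, $u(0)=0$ and $Lu=c\chi-\psi$. It satisfies
$$c=\mu(\psi)/\mu(\chi),\qquad |c|+\|u\|_\infty\le C\|\psi\|_*,\tag{2}$$
where $C$ depends only on $\chi$ and local bounds for $L$.

Write $u=\mathcal S_L\psi$. Suppose recurrent operators $L_i$ converge to $L$, with coefficients converging in $C^1_{\rm loc}$, and $\psi_i\to\psi$ in $C^{1/2}$ with a common compact support. Then $\mathcal S_{L_i}\psi_i\to\mathcal S_L\psi$ in $C^{2,1/2}_{\rm loc}$, and the constants $c$ converge.

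*Proof.* Let $c$ be as in (2), $\psi_0=\psi-c\chi$, and $G(x)=\mathbb E_x\int_0^T\psi_0(X)dt$. Since $\nu(G)=0$, the series $\bar u=\sum_{k\ge0}P^kG$ converges on $\bar B_1$ by (F2). Define
$$
u^{\rm out}(x)=\mathbb E_x\Big[\int_0^{\tau_1}\psi_0\,dt+\bar u(X_{\tau_1})\Big],\qquad
u^{\rm in}(x)=\mathbb E_x\Big[\int_0^{\tau_2}\psi_0\,dt+u^{\rm out}(X_{\tau_2})\Big]
$$
for $|x|\ge1$ and $|x|\le2$ respectively. On $\bar B_1$ we have $u^{\rm in}=G+P\bar u=\bar u$. Thus the two functions solve $Lu=-\psi_0$ and agree on both spheres, hence also between them. Glue them and subtract the value at $0$. The bound (2) follows from (F1) and (F2).

If $u$ is bounded and $Lu=c\chi$, then $u(X_t)$ is a bounded sub- or supermartingale, so it converges. Recurrence forces $u$ to be constant and $c=0$. This proves uniqueness. The last assertion follows from (2), (F1), Schauder estimates and uniqueness. ∎

The next lemma is the key estimate. Its first step is in the spirit of exponential separation for parabolic equations [HPS].

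**Lemma 3.2.** Let $n\ge2$, and let $L$ be recurrent and satisfy the bounds of (P3) on $a$, $f$ and $\nabla_xa$. Let $u$ be bounded with $Lu=0$ for $|x|\ge1$. Put $A_k=\{2^{k+1}\le|x|\le2^{k+2}\}$. Then
$$\big\|1_{A_k}(|D^2u|+|\nabla u|/|x|)\big\|_*\le C\vartheta^k\|u\|_\infty\qquad(k\ge1),$$
where $C$ and $\vartheta<1$ depend only on $n$ and the constant in (P3).

*Proof.* Let $\Sigma_i=\{|x|=2^i\}$. By the Krylov–Safonov inequality [GT, Cor. 9.25] and scaling, a nonnegative solution between $\Sigma_{i-1}$ and $\Sigma_{i+1}$ satisfies $\max_{\Sigma_i}\le C_0\min_{\Sigma_i}$.

By recurrence, $u(x)=\mathbb E_xu(X_{\tau_{2^i}})$ for $|x|\ge2^i$. So the compact intervals $u(\Sigma_i)$ are nested. After subtracting a constant, $u$ has a zero on every $\Sigma_i$. The numbers $u_i=\max_{\Sigma_i}|u|$ are nonincreasing.

*Step 1: $u$ decays exponentially faster than the return probability.* Suppose that $q>0$ is a solution between $\Sigma_{i-1}$ and $\Sigma_{i+1}$, and that $|u|\le Mq$ on these two spheres. The functions $Mq\pm u$ are nonnegative solutions, and they equal $Mq$ at a zero of $u$ on $\Sigma_i$. Applying Harnack's inequality to them and to $q$ gives
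$$|u|\le\vartheta Mq\ \text{ on }\Sigma_i,\qquad\vartheta=1-C_0^{-2}.\tag{3}$$
Taking $q=1$ gives $u_i\le\vartheta u_{i-1}$.

Now fix $k$, and let $q(x)$ be the probability of hitting $\Sigma_0$ before $\Sigma_{k+1}$. Put $q_k=\min_{\Sigma_k}q$ and $M_i=\max_{\Sigma_i}|u|/q$ for $0\le i\le k$. The maximum principle gives $|u|\le M_iq+u_{k+1}$ between $\Sigma_i$ and $\Sigma_{k+1}$. On $\Sigma_k$ this yields $u_k\le C_0q_kM_i+\vartheta u_k$. Hence
$$M_k\le u_k/q_k\le C_1M_i\qquad(0\le i\le k).\tag{4}$$

By (3), $M_i\le\vartheta\max(M_{i-1},M_{i+1})$ for $0<i<k$. Iterating gives
$$M_i\le\max(\vartheta^iM_0,\ \vartheta^{k-i}M_k).$$
Choose $l$ with $C_1\vartheta^l<1$. For $k\ge l$, taking $i=k-l$ here and in (4) gives $M_k\le C_1\vartheta^{k-l}M_0$. For $k<l$, use (4) with $i=0$. Since $M_0=u_0$ and $u_k\le C_0q_kM_k$, we obtain
$$u_k\le C\vartheta^kq_ku_0.\tag{5}$$

*Step 2: the time spent in $A_k$.* Let $A_k^*=\{2^k<|x|<2^{k+3}\}$. A *visit* starts when $X$ enters $A_k$ and ends when it leaves $A_k^*$. By a radial barrier, a visit ends on $\Sigma_k$ with probability at least $c$. It is therefore the last visit before $T$ with probability at least $cq_k$. So the expected number of visits is at most $1/(cq_k)$. Applying the Aleksandrov estimate [GT, Thm 9.1] to each visit gives
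$$\|1_{A_k}\psi\|_*\le Cq_k^{-1}2^k\|\psi\|_{L^n(A_k)}.$$

The rescaled interior $W^{2,n}$ estimate gives
$$2^k\big\||D^2u|+|\nabla u|/|x|\big\|_{L^n(A_k)}\le C\sup_{A_k^*}|u|\le Cu_k.$$
For $n\ge3$ this is [GT, Thm 9.11]. For $n=2$ its constant does not depend on the continuity of $a$ [Ta]. Combining these two bounds with (5), the unknown factor $q_k$ cancels. ∎

*Proof of Theorem A.* We show that $u=\mathcal S_{L_y}h$ and its constant $c$ are $C^1$ in $y$, whether or not $h$ is centred. This gives both assertions.

Under (P2), work in the Banach space of $C^{1/2}$ functions supported in a fixed large ball. For $y$ near $y_0$, uniqueness gives
$$\mathcal S_{L_y}=\mathcal S_{L_{y_0}}\big(I-(L_y-L_{y_0})\mathcal S_{L_{y_0}}\big)^{-1}.$$
Thus $u$ and $c$ are smooth in $y$, and
$$\partial_yu=\mathcal S_{L_y}\big(\partial_yh+(\partial_yL_y)u\big).\tag{6}$$

Under (P1), recurrence makes $u$ constant on each half-line of $\{|x|\ge1\}$. The coefficients there are irrelevant, so (P2) applies.

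Under (P3) with $n\ge2$, let $\zeta$ be a smooth cutoff equal to $1$ on $B_1$, and put $\zeta_N(x)=\zeta(x/N)$. Set
$$L^N_y=\zeta_NL_y+(1-\zeta_N)\Big(\tfrac12\Delta-\frac{n\,x\cdot\nabla}{1+|x|^2}\Big).$$
These operators are recurrent, since $L_y^N|x|^2\le0$ for large $|x|$. They satisfy (P2), and they satisfy (P3) uniformly in $N$. By Lemma 3.1, the functions $u^N=\mathcal S_{L_y^N}h$ are uniformly bounded and converge to $u$ in $C^{2,1/2}_{\rm loc}$, locally uniformly in $y$.

By (6), $\partial_yu^N=\mathcal S_{L^N_y}\psi^N$, where $\psi^N=\partial_yh+\zeta_N(\partial_yL_y)u^N$. Split $\psi^N$ into $\zeta_R\psi^N$ and $(1-\zeta_R)\psi^N$. For fixed $R$, the contribution of the first part converges as $N\to\infty$, by Lemma 3.1. By Lemma 3.2, (2) and Schauder estimates, the contribution of the second tends to zero in $C^2_{\rm loc}$ as $R\to\infty$, uniformly in $N$. Both statements are locally uniform in $y$ and also hold for the constants $c$. The derivatives therefore converge locally uniformly, and the limit is $C^1$. ∎

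## 4. One cycle

We prove Theorems B, C and D together. In B and C, take $H(y)=y$, regard every $z$ as good, and put $\rho_z=\mathfrak m_z=\delta_z$.

**Localization.** Multiply $h,b,\sigma$ by a smooth compactly supported function of $H(y)$ equal to $1$ where $|H|\le R_0$. Then $Y$ stays in a compact set $K$. The hypotheses persist, except that well-posedness and the nondegeneracy in Theorem D are retained only until $|Z|$ reaches $R_0$. We work with this system and remove the cutoff in Section 6. Put $\mathcal K=\bar B_1\times K$.

For $\psi\in C^2(\mathbb R^d)$, let
$$I^\psi_t=\psi(Y_t)-\psi(Y_0)-\varepsilon^2\int_0^tv\cdot\nabla\psi(Y_s)\,ds,\qquad A=\int_0^T(|b|+|\sigma|^2)\,dt .$$
In particular $I^H_t=H(Y_t)-H(Y_0)$.

**Lemma 4.1.** Assume (T), or (L) with $v=0$.

(i) $T<\infty$ almost surely, and $A$ is uniformly integrable over $(x,y)\in\mathcal K$ and $\varepsilon\in[0,1]$.

(ii) If $(\varepsilon,x',y')\to(0,x,y)$, then the path stopped at $T$, together with $T$ and the indicator of $\{\tau_R<T\}$, converges in law to its frozen counterpart.

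(iii) For $\eta>0$, $\mathbb P^\varepsilon_{x,y}(\sup_{t\le T}|I^\psi_t|>\eta)=o(\varepsilon^2)$ uniformly on $\mathcal K$.

*Proof.* (i) Under (L), $Y$ is constant on $[\tau_2,T]$, so recurrence and (F1) suffice. Under (T), Itô's formula for $V$ gives $\mathbb E\int_{\tau_2}^Tw\,dt\le C$ and $\mathbb P(\tau_R<T)\le C/\min_{|x|=R}V$. With (F1), this gives $T<\infty$. The part of $A$ accumulated outside $B_R$ has uniformly small mean for large $R$. The rest has an exponential tail.

(ii) Drive all the solutions by the same $W$. They converge in probability, uniformly on bounded time intervals. The frozen value of $T$ is finite, and a nondegenerate diffusion crosses a sphere immediately on hitting it. So the hitting times converge as well.

(iii) By Itô's formula, $I^\psi$ is the sum of a term bounded by $C\varepsilon\tau_2+C\varepsilon^2A$ and a martingale $\varepsilon M$ with $\langle M\rangle_T\le CA$. The first term is handled by (F1) and (i). Split $M$ at the time when $\langle M\rangle$ reaches $N$. Fourth and second moments of the two parts give
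$$\mathbb P(\varepsilon\sup|M|>\eta)\le C\eta^{-4}\varepsilon^4N^2+C\eta^{-2}\varepsilon^2\,\mathbb E(CA-N)^+.$$
Divide by $\varepsilon^2$, let $\varepsilon\to0$, and then let $N\to\infty$. ∎

Part (ii) holds along every convergent sequence. Consequently, expectations of uniformly integrable continuous functionals of a cycle converge uniformly on $\mathcal K$ to continuous limits.

**Lemma 4.2.** For smooth $F$, put $\psi=F\circ H$, $\psi^\varepsilon=\psi+\varepsilon U$, and $G_F(x,y)=\mathbb E^0_{x,y}\int_0^T\mathcal G\psi\,dt$. Then $G_F$ is continuous and, uniformly on $\mathcal K$,
$$\mathbb E^\varepsilon_{x,y}\psi^\varepsilon(X_T,Y_T)-\psi^\varepsilon(x,y)=\varepsilon^2G_F(x,y)+o(\varepsilon^2).\tag{7}$$

*Proof.* If $h=0$, this follows from Itô's formula, $v\cdot\nabla\psi=0$ and Lemma 4.1.

If $h\ne0$, then $Y$ is constant on $[\tau_2,T]$, and $U(X,Y)$ is a bounded martingale there. So we may replace $T$ by $\tau_2$. Let
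$$\tilde U(x',y')=U(x',y)+\nabla_yU(x',y)\cdot(y'-y).$$
By Theorem A, $\|(\tilde U-U)(\cdot,y')\|_{C^2(\bar B_2)}=o(|y'-y|)$. By (F1), all moments of $\varepsilon^{-1}\sup_{t\le\tau_2}|Y_t-y|$ are bounded. Replacing $U$ by $\tilde U$ in (7) therefore costs $o(\varepsilon^2)$.

Apply Itô's formula to $\psi+\varepsilon\tilde U$. The drift of order $\varepsilon$ is
$$\varepsilon(h\cdot\nabla\psi+L_{Y}\tilde U)=\varepsilon L_{Y}(\tilde U-U),$$
which again contributes $o(\varepsilon^2)$. The remaining drift is $\varepsilon^2\mathcal G\psi$ with $\tilde U$ in place of $U$. Lemma 4.1(ii) completes the proof. ∎

## 5. Long cycles

**Proposition 5.1.** In the settings of Theorems C(i), C(ii) and D,
$$\mathbb P^\varepsilon_{x,y}(T>t)\le C\pi(t)\qquad(t\ge2,\ (x,y)\in\mathcal K).\tag{8}$$
There is also a function $\omega$ with the following properties. If $(x_\varepsilon,y_\varepsilon)\to(x,y)$ in $\mathcal K$, $H(y)$ is good, and $\pi(t_\varepsilon)\asymp\varepsilon^2$, then
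$$\mathbb P^\varepsilon_{x_\varepsilon,y_\varepsilon}(T>t_\varepsilon)/\pi(t_\varepsilon)\to\omega(x,y).\tag{9}$$
Moreover $\kappa(z)=\Gamma(1-\alpha)\iint\omega(x,y)\,\nu_y(dx)\rho_z(dy)$.

Under (L) and (DK), the motion on $[\tau_2,T]$ is frozen and $\tau_2$ has an exponential tail. The proposition then holds with $\omega(x,y)=\mathbb E^0_{x,y}\omega(X_{\tau_2},y)$. The rest of this section treats Bessel type.

### Radial barriers

For radial $\phi$ we have $L_y\phi=\frac{\hat a}2(\phi''+(D-1)\phi'/r)$. Put
$$\Lambda_\pm(R)=\int_1^Rr^{2\alpha-1}\exp\Big(\pm\int_r^\infty\frac{e(t)}t\,dt\Big)dr.$$
Then $L_y\Lambda_+\le0\le L_y\Lambda_-$, and $\Lambda_\pm\sim\Lambda$ at infinity.

Choose a continuous $w>0$ with $w_0=o(w)$ and $\int^\infty wr^{1-2\alpha}dr<\infty$. Define $V$ by $V(1)=0$ and
$$V'(r)=\Lambda_+'(r)\Big(1+\int_r^\infty\frac{w}{\Lambda_+'}\Big).$$
Then $L_yV\le-cw$ and $V\asymp\Lambda$. In particular (T) holds if $h=0$.

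Whatever $Y$ does, the probability of reaching radius $R$ before radius $1$, starting from radius $r$, lies between $\Lambda_-(r)/\Lambda_-(R)$ and $\Lambda_+(r)/\Lambda_+(R)$. Hence
$$\mathsf h_j^{\varepsilon,R}(x,y)=\Lambda(R)\,\mathbb P^\varepsilon_{x,y}(\tau_R<T,\ X_{\tau_R}\text{ in end }j)$$
is bounded above and below on $\mathcal K$. Also $\mathsf h_j^{\varepsilon,R}/\mathsf h_j^{\varepsilon,r}\to1$ uniformly as $R\ge r\to\infty$. Applying Lemma 4.1(ii) at fixed $r$, we get
$$\mathsf h_j^{\varepsilon,R}\to\mathsf h_j\quad\text{uniformly as }\varepsilon\to0,\ R\to\infty,\tag{10}$$
where $\mathsf h_j$ is positive and continuous. Thus $c_j(y)=\nu_y(\mathsf h_j)$.

Since $L_y|x|^2=\hat aD\ge c$ for $r\geq1$, we also have
$$\mathbb E[\tau_R\wedge T]\le C+CR^2\,\mathbb P(\tau_R<T)\le CR^2/\Lambda(R).\tag{11}$$
Now $\mathbb P(T>t)\le\mathbb P(\tau_R<T)+\mathbb E[\tau_R\wedge T]/t$. Taking $R=2\sqrt t$ proves (8).

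If $\alpha=0$, use this inequality with $R=\eta\sqrt t$ and $\eta$ small. For a lower bound, note that from radius $\sqrt t/\eta$ the return takes longer than $t$ with probability tending to one as $\eta\to0$. By (10), this proves (9) with $\omega=2\sum_j\mathsf h_j$.

### The case $\alpha>0$

We use two time scales $\Delta$, each with its own clock $J_j$.

- The *long scale* has $\Delta=\varepsilon^{-2/\alpha}$ and $J_j(y,t)=t\,\mathfrak m_{H(y)}(a_j)$. Here $H(y)$ is assumed good.
- The *flow scale* has $\Delta=\varepsilon^{-2}$ and $J_j(y,t)=\int_0^ta_j(\Phi_sy)\,ds$. It is needed only for Theorem D.

The next lemma completes the proof of Proposition 5.1.

**Lemma 5.2.** If $(x_\varepsilon,y_\varepsilon)\to(x,y)$ in $\mathcal K$ and $t>0$, then
$$\Delta^\alpha\,\mathbb P^\varepsilon_{x_\varepsilon,y_\varepsilon}(T>t\Delta)\to k_\alpha\sum_j\mathsf h_j(x,y)J_j(y,t)^{-\alpha}.$$

*Proof.* First start in end $j$ at radius $r_0\sqrt\Delta$, with $Y_0\to y$. Let $\Theta$ be the time that a Bessel process of dimension $2-2\alpha$ takes to go from $r_0$ to $0$. We claim that
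$$\mathbb P(T>t\Delta)\to\mathbb P(\Theta>J_j(y,t)).\tag{12}$$

*Step 1: the slow variable.* For each $\eta>0$ we have $\mathbb EA\le C_\eta+\eta V(X_0)$, and $V(X_0)\le C\Delta^\alpha\le C\varepsilon^{-2}$. Thus $\varepsilon^2\mathbb EA\to0$, so $\sup_{s\le T}|I^\psi_s|\to0$ in probability.

On the flow scale, Gronwall's lemma shows that $Y$ follows $\Phi$. On the long scale, $H(Y)$ stays near $H(y)$, and time averages of $v\cdot\nabla\psi(Y)$ vanish because $\varepsilon^2\Delta\to\infty$. Every limiting empirical measure of $Y$ is therefore $\mathfrak m_{H(y)}$. In both cases,
$$\Delta^{-1}\int_0^{s\Delta}a_j(Y)\,dt-J_j(y,s)\to0\tag{13}$$
in probability, uniformly for bounded $s\le T/\Delta$.

*Step 2: replacing $a_j$ by $\hat a$.* Fix a small $r_1>0$, and stop when $|X|/\sqrt\Delta$ leaves $(r_1,1/r_1)$. Divide time into blocks of length $\ell$, where $\ell=\eta\Delta$ in Theorem C and $\ell=\eta\varepsilon^{-2}$ in Theorem D. On a block starting with $(|X|,Y)=(r_*,y_*)$, Step 1 gives $|Y-y_*|\le C\eta+o(1)$, uniformly over blocks in probability.

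Define $\phi$ by $\phi(r_*)=\phi'(r_*)=0$ and $\phi''=2(1-a_j(y_*)p_j(\cdot,y_*))$. By (B2),
$$|\phi'(r)|\le o(1)(\sqrt\ell+|r-r_*|)$$
in the stopped range. In Theorem D this uses the uniformity of the means. The drift of $|X|$ is $O(\ell^{-1/2})$, and its maximal displacement over the block is $O(\sqrt\ell)$ in $L^2$. Itô's formula thus gives
$$\mathbb E\Big|\int_{\rm block}\hat a\,\phi''(|X|)\,dt\Big|=o(\ell).$$
But $\frac12\hat a\phi''=\hat a-a_j(Y)+O(|Y-y_*|)+o(1)$. Sum over the blocks, and let $\varepsilon\to0$ and then $\eta\to0$. This shows that, up to the stopping time, (13) holds with $\hat a(X,Y)$ in place of $a_j(Y)$.

*Step 3: the radial limit.* In the clock $\Delta^{-1}\int\hat a\,dt$, the stopped process $|X|/\sqrt\Delta$ is a Brownian motion with drift $(1-2\alpha+o(1))/(2r)$. It converges, with its exit time, to the stopped Bessel process.

As $r_1\to0$, the probability of exit at $1/r_1$ tends to zero. From radius $r_1\sqrt\Delta$, the process leaves $\{1<|x|<\sqrt{r_1\Delta}\}$ in mean time at most $Cr_1\Delta$. It leaves outwards with probability at most $Cr_1^\alpha$. The remaining time is thus negligible as $r_1\to0$, and (12) follows.

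*Step 4: starting in $\mathcal K$.* Put $R=r_0\sqrt\Delta$. By (10), $\Delta^\alpha$ times the probability of reaching radius $R$ in end $j$ before $T$ tends to $2\alpha r_0^{-2\alpha}\mathsf h_j$. By (11),
$$\mathbb P(\tau_R\wedge T>r_0^{1-\alpha}\Delta)\le Cr_0^{1-\alpha}\Delta^{-\alpha}.$$
Discard this event, and the event of probability $o(\varepsilon^2)=o(\Delta^{-\alpha})$ in Lemma 4.1(iii). On the remaining part of $\{\tau_R<T\}$ we have $H(Y_{\tau_R})=H(y)+o(1)$. On the flow scale we also have $|Y_{\tau_R}-y|\le Cr_0^{1-\alpha}+o(1)$.

Apply the strong Markov property at $\tau_R$ and use (12). The time $\Theta$ has the law of $r_0^2/(2G)$, where $G$ is a Gamma$(\alpha)$ variable [GY]. Hence
$$\mathbb P(\Theta>J)\sim\frac{r_0^{2\alpha}}{\Gamma(1+\alpha)(2J)^\alpha}\qquad(r_0\to0).$$
Letting $\varepsilon\to0$ and then $r_0\to0$ proves the lemma. ∎

**Lemma 5.3.** In the setting of Theorem D, for $\psi\in C^2$ and uniformly on $\mathcal K$,
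$$\varepsilon^{-2\alpha}\,\mathbb E^\varepsilon_{x,y}[\psi(Y_T)-\psi(y)]\to k_\alpha\sum_j\mathsf h_j(x,y)\,\mathcal D_j\psi(y).$$

*Proof.* By (8), replacing $T$ by $T\wedge M\varepsilon^{-2}$ changes the left side by $O(M^{-\alpha})$. The mean of $I^\psi$ at this time is $O(\varepsilon^2)$. What remains is
$$\int_0^M\varepsilon^{-2\alpha}\,\mathbb E\big[v\cdot\nabla\psi(Y_{t/\varepsilon^2});\,T>t/\varepsilon^2\big]\,dt.$$
By Lemma 4.1(iii) and Gronwall's lemma, we may replace $Y_{t/\varepsilon^2}$ by $\Phi_ty$. The integrand is $O(t^{-\alpha})$. By Lemma 5.2 the limit is
$$k_\alpha\sum_j\mathsf h_j(x,y)\int_0^MJ_j(y,t)^{-\alpha}\frac d{dt}\psi(\Phi_ty)\,dt.$$
Substitute $s=J_j(y,t)$, so that $\Phi_ty=\Phi^j_sy$. Integrate by parts and let $M\to\infty$. ∎

## 6. Joint limit of the slow motion and the cycle lengths

Write $\xi_k=(X_{T_k},Y_{T_k})$ and $Z^\varepsilon_s=H(Y(T_{\lfloor s/\varepsilon^2\rfloor}))$. Fix $S$ and a finite partition of $[0,S]$ into intervals. Let $\phi^\varepsilon_s:[0,\infty)\to[0,1]$ be functions that depend on $s$ only through its interval. Put
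$$q_s^\varepsilon(x,y)=\mathbb E^\varepsilon_{x,y}[1-\phi^\varepsilon_s(T)].$$

**Proposition 6.1.** Suppose $q^\varepsilon_s\le C\varepsilon^2$. Suppose also that $\varepsilon^{-2}q_s^\varepsilon(x_\varepsilon,y_\varepsilon)\to q_s(x,y)$ whenever $(x_\varepsilon,y_\varepsilon)\to(x,y)$ with $H(y)$ good. Put $\bar q_s(z)=\iint q_s\,d\nu_y\,d\rho_z$. Then, for every bounded continuous $\Psi$ on $D[0,S]$,
$$
\mathbb E\Big[\Psi(Z^\varepsilon)\prod_{k<S/\varepsilon^2}\phi^\varepsilon_{k\varepsilon^2}(T_{k+1}-T_k)\Big]\to
\mathbb E\Big[\Psi(Z)\,e^{-\int_0^S\bar q_s(Z_s)ds}\Big].\tag{14}
$$

*Proof.* We change measure and then use Kurtz's occupation-measure method [Ku].

*Step 1: change of measure.* Let $\mathbb Q$ have density
$$\prod_{k<S/\varepsilon^2}\frac{\phi^\varepsilon_{k\varepsilon^2}(T_{k+1}-T_k)}{1-q^\varepsilon_{k\varepsilon^2}(\xi_k)}.$$
This density has mean one and is bounded uniformly in $\varepsilon$. So statements that hold in $\mathbb P$-probability also hold in $\mathbb Q$-probability.

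Let $\delta$ be the increment of $\psi^\varepsilon$ over one cycle. Its conditional mean under $\mathbb Q$ is $\mathbb E[\delta\,\phi^\varepsilon(T)]/(1-q^\varepsilon)$. For each $\eta>0$, Lemma 4.1(iii) gives
$$\big|\mathbb E[\delta(1-\phi^\varepsilon(T))]\big|\le C(\eta+\varepsilon)q^\varepsilon+o(\varepsilon^2).$$
Hence (7) also holds under $\mathbb Q$.

*Step 2: compactness.* Apply (7) to the coordinates of $z$ and to $|z|^2$. For stopping times $\tau$, this gives $\mathbb E_{\mathbb Q}|Z^\varepsilon_{\tau+\eta}-Z^\varepsilon_\tau|^2\le C(\eta+\varepsilon)$. By Aldous's criterion, $Z^\varepsilon$ is tight. Its limits are continuous by Lemma 4.1(iii).

The random measures $\Gamma^\varepsilon=ds\,\delta_{\xi_{\lfloor s/\varepsilon^2\rfloor}}$ live on the compact set $[0,S]\times\mathcal K$. Let $(Z',\,ds\,\Gamma_s)$ be a subsequential limit of $(Z^\varepsilon,\Gamma^\varepsilon)$ under $\mathbb Q$. For almost every $s$, $\Gamma_s$ is carried by $\{H(y)=Z'_s\}$. By (7),
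$$F(Z'_s)-\int_0^s\Gamma_r(G_F)\,dr\quad\text{is a martingale.}\tag{15}$$

*Step 3: identifying $\Gamma_s$.* Let $\varphi\in C(\mathcal K)$ and $\theta\gg\varepsilon^2$. Suppose that, under $\mathbb P$, the increment of $\varphi$ over a cycle has mean $\theta(G+o(1))$ uniformly, with $G$ continuous, and has second moment $O(\theta)$. Doob's decomposition gives
$$\varepsilon^2\sum_{k<s/\varepsilon^2}G(\xi_k)=\frac{\varepsilon^2}\theta\,(O(1)-M)+o(1),\qquad\mathbb EM^2\le\frac{C\theta}{\varepsilon^2}.$$
The right side tends to zero in $L^2$. Hence $\Gamma_s(G)=0$ for almost every $s$. We use this twice, for countable dense families of test functions.

First take $\theta=1$. Lemma 4.1(ii) gives $\Gamma_s(P_y\varphi-\varphi)=0$. Iterating and using (F2), we get
$$\Gamma_s(dx,dy)=\nu_y(dx)\,\gamma_s(dy)$$
for a probability $\gamma_s$ on $H^{-1}(Z'_s)$. In Theorems B and C, this measure is $\delta_{Z'_s}$.

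In Theorem D, take next $\theta=\varepsilon^{2\alpha}$ and $\varphi=\psi(y)$. Lemma 5.3, applied to $\psi$ and $\psi^2$, verifies the two conditions. Thus $\gamma_s(\mathcal D\psi)=0$, and $\gamma_s=\rho_{Z'_s}$ whenever $Z'_s$ is good.

*Step 4: bad values.* We have $\nu_y(G_F)=\mathcal A(F\circ H)(y)$. So (15) shows that $Z'$ is an Itô process with bounded coefficients and diffusion matrix $\mathsf a_s=\gamma_s(DH\,\bar a\,DH^T)$. Krylov's estimate [Kr, §2.3] implies that for any such process and any Lebesgue-null set $N$,
$$\mathbb E\int_0^S(\det\mathsf a_s)^{1/(m+1)}1_N(Z'_s)\,ds=0.$$
By hypothesis, $\mathsf a_s>0$ when $Z'_s$ is bad and $|Z'_s|\le R_0$. So $Z'$ spends no time at such values.

*Step 5: conclusion.* Until $|Z'|$ reaches $R_0$, (15) is the martingale problem for the averaged generator. Well-posedness identifies the stopped law with that of $Z$ [EK, Thm 4.6.1]. The left side of (14) equals
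$$\mathbb E_{\mathbb Q}\Big[\Psi(Z^\varepsilon)\prod_k(1-q^\varepsilon_{k\varepsilon^2}(\xi_k))\Big]=\mathbb E_{\mathbb Q}\Big[\Psi(Z^\varepsilon)\,e^{-\int\varepsilon^{-2}q^\varepsilon d\Gamma^\varepsilon}\Big]+o(1).$$
The extended continuous mapping theorem now gives (14) for every $\Psi$ that vanishes on paths leaving $\{|z|<R_0-1\}$.

Finally take $\phi^\varepsilon\equiv1$, and use Lemma 4.1(iii) and the non-explosion of $Z$. The probability that the cutoff acts during the first $S/\varepsilon^2$ cycles tends to zero as $\varepsilon\to0$ and then $R_0\to\infty$. This proves (14) for all $\Psi$ and for the original system. It also justifies using the localized one-cycle estimates below. ∎

## 7. Proofs of Theorems B, C and D

**Theorem B** is Proposition 6.1 with $\phi^\varepsilon\equiv1$, together with Lemma 4.1(iii) and a union bound.

The same union bound shows that $H(Y)$ is asymptotically constant within cycles. For the other theorems, it therefore suffices to find which cycle contains a given real time.

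**Theorems C(i) and D.** In Theorem D, put $t_\varepsilon=\varepsilon^{-2/\alpha}$. Take $\phi^\varepsilon_s(t)=e^{-\lambda_st/t_\varepsilon}$, where $\lambda_s\ge0$ is a step function. By Proposition 5.1,
$$\varepsilon^{-2}q_s^\varepsilon=\int_0^\infty\lambda_se^{-\lambda_st}\,\varepsilon^{-2}\mathbb P(T>tt_\varepsilon)\,dt\to\Gamma(1-\alpha)\lambda_s^\alpha\,\omega .$$
Here (8) and Karamata's theorem control small $t$ and give the uniform bound. Thus $\bar q_s=\lambda_s^\alpha\kappa$.

By (14), the finite-dimensional distributions of $T_{\lfloor s/\varepsilon^2\rfloor}/t_\varepsilon$ converge, jointly with $Z^\varepsilon$, to those of
$$\mathsf S\Big(\int_0^s\kappa(Z_r)\,dr\Big),$$
where $\mathsf S$ is a standard $\alpha$-stable subordinator independent of $Z$. This process is strictly increasing and unbounded. The inverse processes therefore converge locally uniformly to its continuous inverse, jointly with $Z^\varepsilon$. Composing gives the limit $\hat Z(E_t)$.

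**Theorem C(ii).** Let $N^\varepsilon_t$ be $\varepsilon^2$ times the index of the first cycle longer than $t_\varepsilon(t)$. Given finitely many pairs $(s_i,t_i)$, take $\phi_s^\varepsilon$ to be the indicator of $[0,\min_{i:s_i>s}t_\varepsilon(t_i)]$. By (9),
$$\bar q_s=\kappa\max_{i:s_i>s}t_i^{-1}.$$
So (14) shows that the $N^\varepsilon_{t_i}$ converge, jointly with $Z^\varepsilon$, to times $N_{t_i}$ satisfying $\int_0^{N_t}\kappa(Z_s)ds=E_t$.

Write $t'=t_\varepsilon(t)$. Slow variation, (8) and (9) give
$$\mathbb E[T;\,T\le t']=\int_0^{t'}\big[\mathbb P(T>r)-\mathbb P(T>t')\big]\,dr=o(\varepsilon^2t').$$
The cycles preceding the first one longer than $t'$ therefore have total length $o(t')$ in probability. With probability tending to one, that cycle contains $t'$. The limit is $Z(N_t)=\hat Z(E_t)$.

**Theorem C(iii).** Put $t'=\varepsilon^{-2/\beta}$ and fix a small $\eta>0$. The motion on $[\tau_2,T]$ is frozen. By Lemma 4.1(iii) and the tail hypothesis, uniformly on $\mathcal K$,

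- $\mathbb E[T\wedge t']=o(\varepsilon^2t')$ if $\alpha(y)\ge\beta+\eta$;
- $\varepsilon^{-2}\,\mathbb P(T>t')\to\infty$ if $\alpha(y)\le\beta-\eta$.

So two events have probability tending to one. Among the first $S/\varepsilon^2$ cycles, those of the first kind have total length less than $t'$. And fewer than $\eta/\varepsilon^2$ cycles of the second kind are completed before time $t'$.

Apply Theorem B and let $\eta\to0$. Then $\varepsilon^2$ times the index of the cycle containing $t'$ lies asymptotically between $\inf\{s:\alpha(Z_s)\le\beta\}$ and $\inf\{s:\alpha(Z_s)<\beta\}$. Both equal $s_\beta$. ∎

## 8. Proof of Proposition E

By approximation, the identity $\rho(\mathcal D\psi)=0$ extends to Lipschitz $\psi$.

(i) On the level set, $\mathcal D=c\,\mathcal D_i$ with $c=\sum_jc_j(a_i/a_j)^\alpha$. Suppose $\rho$ annihilates the range of $\mathcal D$, and put $G(t)=\int\psi(\Phi^i_ty)\,c(y)\,\rho(dy)$. This function is bounded and Lipschitz, and
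$$\int_0^\infty[G(t+s)-G(t)]\,s^{-1-\alpha}ds=0\quad\text{for all }t.$$
Hence $G(t)=\mathbb EG(t+\mathsf S_r)$ for all $r$. By scaling, the laws of $t+\mathsf S_r$ and $\mathsf S_r$ approach each other in total variation as $r\to\infty$. So $G$ is constant.

Thus $c\rho$ is $\Phi^i$-invariant. Equivalently, $c\rho/a_i$ is $\Phi$-invariant, and hence is a multiple of $\mathfrak m_z$. Conversely, $(a_i/c)\,\mathfrak m_z$ annihilates the range of $\mathcal D$.

(ii) Work on the orbit. For $\eta<1$, let $\mathcal D^\eta$ be the bounded jump generator obtained from $\mathcal D$ by keeping only $s>\eta$. Then
$$\|(\mathcal D-\mathcal D^\eta)\psi\|_\infty\le C\eta^{1-\alpha}\operatorname{Lip}\psi .$$
So any limit of invariant probabilities of $\mathcal D^\eta$ annihilates the range of $\mathcal D$. This proves existence.

The map $\Phi^j_s$ is periodic in $s$. It moves points by at most $C(s\wedge1)$ and has Lipschitz constant at most $1+C(s\wedge1)$. Couple two copies of the jump process so that they jump together whenever possible. Since the $c_j$ are Lipschitz, this gives
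$$\operatorname{Lip}(e^{t\mathcal D^\eta}\psi)\le e^{Ct}\operatorname{Lip}\psi,$$
with $C$ independent of $\eta$. The kernel of the jumps with $s>1$ dominates a multiple of arc length, so $\operatorname{osc}(e^{t\mathcal D^\eta}\psi)\le e^{-ct}\operatorname{osc}\psi$.

Suppose $\rho$ and $\rho'$ both annihilate the range of $\mathcal D$. Differentiating $(\rho-\rho')(e^{t\mathcal D^\eta}\psi)$ in $t$ gives
$$|\rho(\psi)-\rho'(\psi)|\le e^{-ct}\operatorname{osc}\psi+Cte^{Ct}\eta^{1-\alpha}\operatorname{Lip}\psi.$$
Let $\eta\to0$ and then $t\to\infty$. ∎

## References

- [BM] B. Baeumer, M. Meerschaert, Stochastic solutions for fractional Cauchy problems, *Fract. Calc. Appl. Anal.* 4 (2001).
- [BS] W. Bahsoun, B. Saussol, Linear response in the intermittent family: differentiation in a weighted $C^0$-norm, arXiv:1512.01080.
- [DK] D. Darling, M. Kac, On occupation times for Markoff processes, *Trans. AMS* 84 (1957).
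- [EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [GY] A. Göing-Jaeschke, M. Yor, A survey and some generalizations of Bessel processes, *Bernoulli* 9 (2003).
- [HL] R. Höpfner, E. Löcherbach, Limit theorems for null recurrent Markov processes, *Mem. AMS* 161 (2003).
- [HPS] J. Húska, P. Poláčik, M. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, *Ann. IHP Anal. Non Linéaire* 24 (2007).
- [KaK] Y. Kasahara, S. Kotani, On limit processes for a class of additive functionals of recurrent diffusion processes, *Z. Wahrsch.* 49 (1979).
- [Kh1] R. Khasminskii, Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations, *Theory Probab. Appl.* 5 (1960).
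- [Kh2] R. Khasminskii, On the principle of averaging the Itô stochastic differential equations, *Kybernetika* 4 (1968).
- [KK] R. Khasminskii, N. Krylov, On averaging principle for diffusion processes with null-recurrent fast component, *Stochastic Process. Appl.* 93 (2001).
- [Kr] N. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
- [Ku] T. Kurtz, Averaging for martingale problems and stochastic approximation, in *Applied Stochastic Analysis*, Springer, 1992.
- [Ph] M. Phalempin, Slow-fast systems in infinite measure, with or without averaging, arXiv:2408.03009; see also arXiv:2401.11277.
- [PS] Z. Pajor-Gyulai, M. Salins, On dynamical systems perturbed by a null-recurrent motion: the general case, *Stochastic Process. Appl.* 127 (2017), arXiv:1508.05346.
- [PV] E. Pardoux, A. Veretennikov, On Poisson equation and diffusion approximation 2, *Ann. Probab.* 31 (2003).
- [RX] M. Röckner, L. Xie, Diffusion approximation for fully coupled stochastic differential equations, *Ann. Probab.* 49 (2021), arXiv:2008.04817.
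- [Ta] G. Talenti, Equazioni lineari ellittiche in due variabili, *Le Matematiche* 21 (1966).
- [XZ] L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.
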